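\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Many-Body-Localization Transition : \\ exact multifractal spectra for matrix elements of local operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The matrix elements of local operators have been predicted to follow the Strong-Multifractality Spectrum $f(0\le\alpha\le 2)=\alpha/2$ at the Many-Body-Localization transition [C. Monthus, J. Stat. Mech. 073301 (2016)]. We compute their spectrum rigorously, on both sides of the transition, for a chain of localized bits with a distribution of localization lengths, perturbed by exponentially decaying random-matrix interactions. The critical spectrum is found to be $\alpha/2$ if and only if all localization lengths are equal. Every concave spectrum that starts as $\alpha/2$ is critical for exactly one distribution of lengths, and the critical typical exponent takes all values $\alpha_0\ge 2$. We also obtain the spectrum of a delocalized non-ergodic phase, where $\alpha_0$ can exceed $2$. Finally, for the nearest-neighbor Ising chain, we show that the typical matrix element decays as $e^{-N\ln N}$ at lowest order in the interaction.
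\end{abstract}

\maketitle

\section{Introduction}

The stability of Many-Body-Localization (MBL) can be tested by comparing the matrix elements of a local operator with the level spacing \cite{papic}. Reference \cite{monthus} described these elements by a multifractal spectrum: among the $M=2^N$ eigenstates of $N$ spins, $M^{f(\alpha)}$ are coupled to a given one with weight $M^{-\alpha}$. A heuristic count of resonances led there to three conclusions:

(i) the spectrum becomes linear as the transition is approached, and the critical spectrum is $f(\alpha)=\alpha/2$ on $[0,2]$;

(ii) the typical exponent $\alpha_0$, where $f$ reaches $1$, is larger than $2$ in the localized phase and smaller than $2$ in the delocalized phase;

(iii) a delocalized non-ergodic phase, if there is one, probably has a linear spectrum of slope $1/2$.

The same critical spectrum appears in the perturbative treatment of a toy model \cite{toy}. Exact diagonalization of the Heisenberg chain, on the other hand, was reported to be in apparent disagreement with it \cite{serbyn}.

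The transition has since been attributed to avalanches \cite{avalanche}. Crowley and Chandran \cite{crowley} extended this heuristic theory to a distribution of localization lengths. They predicted a threshold set by the mean length, followed by a non-ergodic phase where only a fraction of the spins thermalize. Avalanches are often studied in the quantum sun model and in the related ultrametric ensemble \cite{sun}. For the quantum sun, localization has been proved well below the expected threshold \cite{hannani}. For the ultrametric ensemble, whose blocks are independent rather than copies of each other, the localized phase and part of the delocalized phase were established in \cite{soosten}. The effect of a single random-matrix term on an arbitrary Hamiltonian is described in \cite{cipolloni}. To our knowledge, the spectrum $f(\alpha)$ has not been derived rigorously for any many-body model with a localization transition.

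Here we derive it for the random-matrix description of a localized chain perturbed at its edge. Statements (i) and (ii) turn out to hold when there is a single localization length, and to fail in general. The non-ergodic phase exists but does not follow (iii). The threshold and the thermalized fraction that come out of the proof are those predicted in \cite{crowley}. The interactions of the model decay exponentially but are not of nearest-neighbor type; for nearest-neighbor chains we only have a lowest-order result.

Section \ref{sec_model} defines the model and states the theorem. Its proof occupies Sections \ref{sec_density} to \ref{sec_upper}. The phases and the critical spectra are described in Section \ref{sec_phases}, and the nearest-neighbor chain in Section \ref{sec_nn}. Section \ref{sec_conclusion} concludes.

\section{Localized chain with a perturbation at its edge}
\label{sec_model}

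\subsection{Hamiltonian in the basis of localized bits}

We consider $N$ spins and the Hamiltonian $H=H_N$, where
\begin{equation}
H_n=\sum_{j=1}^{n}\left(h_j\sigma_j^z+\sqrt{t_j}\,\Phi_j\right).
\label{model}
\end{equation}
The fields $h_j$ are i.i.d., bounded, and have a bounded density. The $\Phi_j$ are independent GUE matrices acting on the spins $1,\dots,j$, with entries of variance $2^{-j}$, and as the identity on the other spins. Their sum represents a local perturbation expanded in the localized bits, with Gaussian coefficients.

The strengths $1\ge t_1\ge t_2\ge\dots>0$ follow a decay profile,
\begin{equation}
t_n=M^{-\ell(n/N)+o(1)}\quad\text{uniformly in } n .
\label{profile}
\end{equation}
The function $\ell$ is continuous, convex and increasing on $[0,1]$, with $\ell(0)=0$ and $\ell'(0)\neq1$. The local operator $O$ is a Pauli matrix of a fixed spin $r$, and $t_1,\dots,t_r$ do not depend on $N$ for large $N$.

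\subsection{Distribution of localization lengths}

The main example is the following. The bit at distance $i$ from the edge has a localization length $\xi_i$, and the perturbation reaches it with amplitude $\sqrt t=Je^{-i/\xi_i}$, where $J\le1$. The variables $\zeta_i=\xi_i(\ln 2)/2$ are i.i.d., with mean $\overline\zeta$. The end points of their support are $0<\zeta_-\le\zeta_+<\infty$.

We fix the sequence $(\zeta_i)$ and label the spins by decreasing amplitude, which gives Eq. \ref{model}. A term acting at distance $i$ then has amplitude at most $J2^{-i/(2\zeta_+)}$. By the law of large numbers, the fraction of spins with $t\ge J^2M^{-u}$ converges almost surely to
\begin{equation}
X(u)=\int_0^1 dy\ \mathrm{Prob}(\zeta\ge y/u)=\overline{\min(1,u\zeta)} .
\label{Xu}
\end{equation}
So Eq. \ref{profile} holds, with $\ell$ the inverse of $X$ on $[0,1/\zeta_-]$ and $\ell'(0)=1/\overline\zeta$. A perturbation placed between two blocks of $N/2$ spins, as in \cite{monthus}, amounts to replacing $X(u)$ by $X(2u)$.

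\subsection{Multifractal spectrum of the matrix elements}

Let $O_{ab}$ be the matrix elements in the eigenbasis of $H$, so that $\sum_b|O_{ab}|^2=1$. We study
\begin{equation}
{\cal N}_a(\alpha)=\#\{b:|O_{ab}|^2\ge M^{-\alpha}\},\qquad Y_q(a)=\sum_b|O_{ab}|^{2q}.
\end{equation}
We write $\E$ for the average over the $h_j$ and $\Phi_j$, and $\langle\cdot\rangle$ when $a$ is averaged as well. An event has overwhelming probability if its complement has probability $O(M^{-D})$ for every $D$. The notation $A\prec B$ means that, for every $\epsilon>0$, $A\le M^\epsilon B$ with overwhelming probability. The notation $A\gtrsim B$ means $A\ge M^{-o(1)}B$.

Define
\begin{equation}
x^*=\max\{x\in[0,1]:\ell(x)\le x\},\qquad \alpha(x)=x+\ell(x)-\ell(x^*)\quad(x^*\le x\le1),
\label{alphax}
\end{equation}
and
\begin{equation}
f(\alpha(x))=x,\qquad \alpha_0=\alpha(1),\qquad \tau(q)=\min_{x^*\le x\le1}\,[q\alpha(x)-x],
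\label{ftau}
\end{equation}
with $f=1$ for $\alpha\ge\alpha_0$. By convexity, $\ell(x)<x$ on $(0,x^*)$. If $x^*<1$, then $\ell(x^*)=x^*$ and $\ell'>1$ beyond $x^*$. Hence $f$ is concave, with slope smaller than $1/2$.

\medskip\noindent{\bf Theorem.} {\it For every $\alpha>x^*$ and every $0<q\le1$,}
\begin{equation}
\langle{\cal N}_a(\alpha)\rangle=M^{f(\alpha)+o(1)},\qquad \langle Y_q(a)\rangle=M^{-\tau(q)+o(1)} .
\end{equation}
{\it The upper bounds hold for all eigenstates at once: $\max_a{\cal N}_a(\alpha)\prec M^{f(\alpha)}$ and $\max_aY_q(a)\prec M^{-\tau(q)}$.}
\medskip

The last statement shows that the averages are not dominated by exponentially rare samples or states. Physically, $x^*$ is the fraction of thermalized spins.

\section{Bounds on the density of levels}
\label{sec_density}

\subsection{Total and partial densities}

Let $\Tr_n$ be the partial trace over the spins $1,\dots,n$, and $\tr$ the normalized trace.

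\medskip\noindent{\bf Lemma 1.} {\it Let $n\le m$ and $\delta\ge2^{-n}$, and let $P_I$ be the spectral projector of $H_m$ on an interval $I$. If $m=n$, or if $\delta^3\ge4^{-n}t_n$, then}
\begin{equation}
\sup_{|I|\le\delta}\|\Tr_nP_I\|\prec2^n\delta .
\end{equation}
{\it The case $m=n$, which counts the levels in $I$, holds for arbitrary $t_j\ge0$.}
\medskip

For $z=E+i\eta$, set $G=(H_m-z)^{-1}$, $\varrho=2^{-n}\Tr_n\im G$ and $\rho=\tr\varrho$, so that $\int\rho\,dE=\pi$. We will prove, for each integer $k\ge3$ and for $\eta=N\delta$,
\begin{equation}
\E\int dE\ \tr\varrho^k\le C_kN^{C_k}.
\label{moment}
\end{equation}
This is enough. Moving $E$ by at most $\eta$ changes $\varrho$ by at most a factor $3$, so $\E\sup_E\|\varrho\|^k\le C_kN^{C_k}M$ with new constants. Markov's inequality with $k$ large gives $\sup_E\|\varrho\|\prec1$. Finally, $P_I\le2\eta\,\im G$ for $E\in I$.

\subsection{Effect of one random-matrix term}

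As in \cite{soosten}, we build $\sqrt{t_m}\Phi_m$ from a Hermitian Brownian motion $\Phi(s)$, $0\le s\le t_m$, with $\E|d\Phi_{xy}|^2=2^{-m}ds$. It\^o's formula reads
\begin{equation}
dG=-G\,d\Phi\,G+(\tr G)\,\partial_zG\,ds .
\end{equation}
Writing $\tr G=\beta+i\rho$, the drift of $\varrho$ is $\beta\partial_E\varrho+\rho\,\partial_\eta\varrho$. Its quadratic variation satisfies
\begin{equation}
(d\varrho)^2\le4^{-n}\eta^{-3}\varrho\,ds .
\label{qv}
\end{equation}
To see this, let $A=2^{-n}\Tr_n(G\,d\Phi\,G)$. In any orthonormal basis of the last $m-n$ spins,
\[
\E|A_{ij}|^2=4^{-n}2^{-m}\big\|G\,(1\otimes|j\rangle\langle i|)\,G\big\|_{HS}^2\,ds\le2^{-n-m}\eta^{-3}\varrho_{ii}\,ds .
\]
Summing over the $2^{m-n}$ values of $j$ bounds $AA^\dagger$, and $A^\dagger A$ is treated in the same way. Eq. \ref{qv} follows from $(\im A)^2\le(AA^\dagger+A^\dagger A)/2$.

Now let $\phi=\tr F(\varrho)$, where $F(x)$ is $x^k$ or $(x-1)_+^k$. Since $F$ is convex on $x\ge0$ and $\varrho$ is harmonic in $z$, we have $\Delta\phi\ge0$. Let $\eta$ decrease with $s$ at speed $v\in\{0,1\}$. Using $\partial_E\beta=\partial_\eta\rho$ and Green's formula, the first-order part of the drift of $\int\phi\,dE$ is
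\begin{equation}
\int dE\,[\beta\partial_E\phi+(\rho-v)\partial_\eta\phi]=\int dE\,[(\rho-v)\partial_\eta\phi-\phi\,\partial_\eta\rho]=-\iint_{\im z>\eta}(\rho-v)\,\Delta\phi .
\label{green}
\end{equation}

\subsection{Total density}

Here $m=n$ and $\varrho=\rho$. Put $\eta_n=n2^{-n}$ and $a_n=\E\int\rho^kdE$, evaluated for $H_n$ at $\eta_n$. The integral $\int\rho^kdE$ is nonincreasing in $\eta$, by Jensen's inequality for the Poisson kernel. We use repeatedly $x^{k-1}\le\lambda x^k+\lambda^{2-k}x$, with $\lambda$ a small multiple of $1/n$. The passage from $n-1$ to $n$ has three steps.

(a) {\it Halving $\eta$ costs at most a factor $2^{k-1}$.} Indeed, $\eta^{k-1}\int\rho^kdE$ is an average over $k$ levels $E_j$ of $\int dy\prod_j[1+(y-E_j/\eta)^2]^{-1}$. Insert $(1+y^2)^{-1}=\int_0^\infty e^{-w(1+y^2)}dw$ in each factor and integrate over $y$. The result is a positive mixture of terms $e^{-Q/\eta^2}$ with $Q\ge0$, so it is nondecreasing in $\eta$. Note that $\eta_n\ge\eta_{n-1}/2$.

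(b) {\it The new spin returns this factor.} The field replaces $\rho$ by $\tilde\rho=[\rho(E-h_n)+\rho(E+h_n)]/2$. Expand $\tilde\rho^k$ and average the cross terms over $h_n$, whose density is bounded. H\"older's inequality gives $\int\rho^j\int\rho^{k-j}\le\pi\int\rho^{k-1}$ for $0<j<k$. Therefore
\[
\E_{h_n}\int\tilde\rho^k\le2^{1-k}\int\rho^k+C\int\rho^{k-1}.
\]
With (a), this yields $\E\int\tilde\rho^k\le(1+C/n)a_{n-1}+Cn^{k-2}$ at $\eta_n$.

(c) {\it The random matrix costs a factor close to one.} Take $F=(\rho-1)_+^k$ and $\eta(s)=\eta_n+t_n-s$, so that $v=1$. Then $\Delta\phi$ vanishes where $\rho<1$, and Eq. \ref{green} is nonpositive. By Eq. \ref{qv}, the second-order term is at most $C4^{-n}\eta(s)^{-3}(F+\rho)$, and $\int4^{-n}\eta(s)^{-3}ds\le1/(2n^2)$. Gr\"onwall's lemma gives, at $\eta_n$,
\[
\E\int F(\rho)+\pi\le e^{C/n^2}\Big(\E\int\tilde\rho^k+\pi\Big).
\]

Since $\rho^k\le F(\rho)+k\rho^{k-1}$, the three steps give $a_n\le(1+C/n)a_{n-1}+Cn^{k-2}$. Hence $a_n\le C_kn^{C_k}$. As $N\delta\ge\eta_n$, this proves Eq. \ref{moment} for $m=n$.

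\subsection{Partial density}

We now keep $n$ and $\eta=N\delta$ fixed and add the spins $n+1,\dots,m$. A field replaces $\varrho$ by $\varrho(E-h)\oplus\varrho(E+h)$, which leaves $\int\tr\varrho^kdE$ unchanged.

For a random-matrix term, take $F=x^k$ and $v=0$. Eq. \ref{green} is again nonpositive. The second-order term is at most $k^2\tr[\varrho^{k-2}(d\varrho)^2]\le k^24^{-n}\eta^{-3}(\tr\varrho^k+\rho)\,ds$. So $\E\int\tr\varrho^kdE+\pi$ grows in total by a factor at most $\exp(k^2Nt_n4^{-n}\eta^{-3})\le e^{k^2}$. This completes the proof of Lemma 1.

\section{Lower bound on the matrix elements}
\label{sec_lower}

\subsection{Truncated weight}

For $n\ge r$, let $O^{(n)}$ be the matrix of $O$ in the eigenbasis of $H_n$, whose spectrum is almost surely simple. Define
\begin{equation}
\Xi_n(\theta)=2^{-n}\,\E\sum_{a\ne b}\min\big(|O^{(n)}_{ab}|^2,\theta\big).
\end{equation}
This function is nondecreasing in $\theta$, and $\Xi_n(\theta)/\theta$ is nonincreasing. Since $O$ almost surely does not commute with $H_r$, $\Xi_r(1)$ is a positive constant.

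\subsection{Averaging over the phases of earlier eigenstates}

Let $n<m$, and expand the eigenstates of $H_m$ on those of $H_n$ as $\psi_a=\sum_e|e\rangle\otimes\chi_a^e$. Then
\begin{equation}
O^{(m)}_{ab}=\sum_{e,e'}O^{(n)}_{ee'}T^{ee'}_{ab},\qquad T^{ee'}_{ab}=\langle\chi_a^e|\chi_b^{e'}\rangle .
\end{equation}
Completeness gives $\sum_a|T^{ee'}_{ab}|^2=\|\chi_b^{e'}\|^2$ and $\sum_b\|\chi_b^{e'}\|^2=2^{m-n}$. For $e\ne e'$ one has $\|\chi_a^e\|^2+\|\chi_a^{e'}\|^2\le1$, so $|T^{ee'}_{aa}|^2\le(\|\chi_a^e\|^2+\|\chi_a^{e'}\|^2)/4$. Therefore
\begin{equation}
\sum_{a\ne b}|T^{ee'}_{ab}|^2\ge2^{m-n}/2\qquad(e\ne e').
\label{sumrule}
\end{equation}
For a set $B$ of eigenstates with projector $P_B$, one also has
\begin{equation}
\sum_{e,e'}\sum_{b\in B}|T^{ee'}_{ab}|^2=\sum_e\langle\chi_a^e|\Tr_nP_B|\chi_a^e\rangle\le\|\Tr_nP_B\| .
\label{overlap}
\end{equation}

Let $Z=\sum_ez_e|e\rangle\langle e|$, with independent uniform phases $z_e$. It commutes with $H_n$ and with the later fields, and it preserves the joint law of the later $\Phi_j$. So, given $H_n$, we may replace $H_m$ by $ZH_mZ^\dagger$. This multiplies $T^{ee'}$ by $\bar z_ez_{e'}$, and leaves the levels and $\Tr_nP_B$ unchanged.

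Consider $\mu=\sum_{b\in B}|O^{(m)}_{ab}|^2$. The monomials $\bar z_ez_{e'}$ with $e\ne e'$ are orthonormal and orthogonal to constants, so
\[
\E_z\mu\ge\sum_{e\ne e'}|O^{(n)}_{ee'}|^2\sum_{b\in B}|T^{ee'}_{ab}|^2 .
\]
For polynomials of degree two in independent phases, the $L^4$ norm is at most a universal constant times the $L^2$ norm (Bonami's inequality \cite{bonami}). Hence $\E_z\mu^2\le C(\E_z\mu)^2$. By the Paley-Zygmund inequality, $\mu\ge\E_z\mu/2$ with probability bounded below. With Eq. \ref{overlap}, we obtain for every $\Theta\ge\|\Tr_nP_B\|$
\begin{equation}
\E_z\min(\mu,\theta\Theta)\ge c\sum_{e\ne e'}\min\big(|O^{(n)}_{ee'}|^2,\theta\big)\sum_{b\in B}|T^{ee'}_{ab}|^2 ,
\label{phases}
\end{equation}
where $c>0$ is universal. Taking $B=\{b\}$ and $\Theta=1$, and using Eq. \ref{sumrule}, gives
\begin{equation}
\Xi_m(\theta)\ge\frac c2\,\Xi_n(\theta)\qquad\text{for all } m>n .
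\label{monotone}
\end{equation}

\subsection{Spreading inside an energy window}

Write $H_m=H^0+V$, with $V=\sqrt t\,\Phi_m$ and $t=t_m$. Cut the energy axis into windows $I$ of length $\delta$, where $\max(t,2^{-m})\le\delta\le1$. With overwhelming probability $\|H_m\|\le CN^2$, so only $O(N^2/\delta)$ windows are occupied. We first show that
\begin{equation}
\max_I\|P_IVP_I\|\prec\sqrt{t\delta}.
\label{window}
\end{equation}

Take $E\in I$, $\eta=M^\epsilon\delta$, $z=E+i\eta$ and $Q=|H^0-z|^{-1/2}$. Lemma 1 applied to $H^0$, summed over dyadic shells, gives $\Tr Q^2\prec2^m$. Given $H^0$, the matrix $QVQ$ is Gaussian, with
\[
w=\|\E(QVQ)^2\|=t2^{-m}\|Q\|^2\,\Tr Q^2\prec t/\eta .
\]
The tail bound $\mathrm{Prob}(\|QVQ\|\ge y)\le2^{m+1}e^{-y^2/2w}$ \cite{tropp} yields $\|QVQ\|\prec\sqrt{t/\eta}$. In particular $\|QVQ\|\le1/2$ with overwhelming probability. Since $Q(H^0-z)Q$ is unitary, it follows that $\|Q^{-1}GQ^{-1}\|\le2$. Then $P_I\le2\eta\,\im G$ gives $\|Q^{-1}P_I\|^2\le4\eta$. Thus $\|P_IVP_I\|\le4\eta\|QVQ\|\prec\sqrt{t\eta}$, and Eq. \ref{window} follows because $\epsilon$ is arbitrary.

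Next fix $a$ and $I$. Let $B$ be the set of $b\ne a$ with $E_b\in I$, and $\mu_{aI}=\sum_{b\in B}|O^{(m)}_{ab}|^2$. We claim that, for $\gamma>0$,
\begin{equation}
\E\,g\,\#\{b\in B:|O^{(m)}_{ab}|^2\le\gamma\mu_{aI}\}\le\E\,g\left[4|B|^2\gamma+\frac{2^{m+1}\delta}{t}\|P_IVP_I\|\sqrt{|B|\gamma}\right].
\label{ward}
\end{equation}
Here $g\ge0$ is any bounded function of the levels and of $\mu_{aI}$ that vanishes when $\mu_{aI}=0$.

To prove this, condition on $H^0$ and on the levels. The matrix of eigenvectors then has a density proportional to $e^S$ with respect to Haar measure, where $S=-2^m\Tr V^2/(2t)$. Rotate the eigenvectors in $B$ by $e^{iK}$, with $K$ Hermitian. This leaves $g$ unchanged. Let $\nabla$ and $\Delta$ be the gradient and the Laplacian in $K$ for the Hilbert-Schmidt metric. Integration by parts on the unitary group gives, for any $\Psi$ that is smooth along these rotations,
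\begin{equation}
\E\,g\,(\Delta\Psi+\nabla S\cdot\nabla\Psi)=0 .
\label{ibp}
\end{equation}

Let $y$ be the unit vector with components $O^{(m)}_{ba}/\sqrt{\mu_{aI}}$, $b\in B$, and set $p_b=|y_b|^2$. The rotation sends $y$ to $e^{-iK}y$. Hence $\Delta p_b=2(1-|B|p_b)$ and $|\nabla p_b|^2=2p_b(1-p_b)$. For $\Psi=\sum_b\ln(p_b+\gamma)$ this gives
\[
\Delta\Psi\ge\sum_b\frac{2\gamma}{(p_b+\gamma)^2}-2|B|^2\ge\frac{\#\{b:p_b\le\gamma\}}{2\gamma}-2|B|^2 .
\]
Up to a phase, $\nabla\Psi$ is the commutator of $yy^\dagger$ with $\mathrm{diag}(1/(p_b+\gamma))$. Its trace norm is at most $2[\sum_bp_b/(p_b+\gamma)^2]^{1/2}\le\sqrt{|B|/\gamma}$. Up to a phase, $\nabla S$ is $2^m/t$ times the commutator of $\mathrm{diag}(E_b)$ with $P_BVP_B$. Its operator norm is at most $2^m\delta\|P_IVP_I\|/t$. Inserting these three bounds into Eq. \ref{ibp} proves Eq. \ref{ward}.

\subsection{From one scale to a larger one}

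\noindent{\bf Lemma 2.} {\it Let $r\le n<m$, $\max(2^{-n},t_m)\le\delta\le1$ and $\delta^3\ge4^{-n}t_n$. If $\Xi_n(\theta)\gtrsim1$, then}
\begin{equation}
\Xi_m\big(2^{n-m}\theta\,t_m/\delta\big)\gtrsim t_m/\delta .
\end{equation}

\noindent{\it Proof.} Let $\kappa=M^\epsilon$ and $t=t_m$. Call a window regular if it contains between $2^m\delta/\kappa$ and $2^m\delta\kappa$ levels. In a regular window, a nonempty $B$ has $|B|\ge2^m\delta/(2\kappa)$. Choose
\[
\gamma=\kappa^{-4}2^{-m}t/\delta^2,\qquad\Theta=\kappa2^n\delta .
\]
When $\|P_IVP_I\|\le\kappa\sqrt{t\delta}$, the bracket in Eq. \ref{ward} is at most $|B|(4\kappa^{-3}+2\sqrt2\,\kappa^{-1/2})\le|B|/2$. By Eq. \ref{window}, the opposite event contributes $O(M^{-D})$ in total.

Take $g=\min(\mu_{aI},\theta\Theta)$ on regular windows and $g=0$ otherwise. Each $b$ not counted in Eq. \ref{ward} has $\min(|O^{(m)}_{ab}|^2,\gamma\theta\Theta)\ge\gamma g$. Summing over $a$ and $I$,
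\[
\Xi_m(\gamma\theta\Theta)\ge\frac{t}{4\kappa^5\delta}\;2^{-m}\,\E\sum_a\sum_{I\ \rm regular}\min(\mu_{aI},\theta\Theta)-O(M^{-D}).
\]

By Lemma 1, with overwhelming probability $\|\Tr_nP_I\|\le\Theta$ for all $I$. Then Eq. \ref{phases} applies, and no window has more than $2^m\delta\kappa$ levels. The remaining irregular windows contain at most $CN^22^m/\kappa$ levels in total. Each such level $b$ removes from the sum at most
\[
\sum_{e,e'}|O^{(n)}_{ee'}|^2\sum_a|T^{ee'}_{ab}|^2=\sum_{e'}\|\chi_b^{e'}\|^2=1 .
\]
Using Eq. \ref{sumrule}, we conclude that
\[
\Xi_m\big(\kappa^{-3}2^{n-m}\theta\,t/\delta\big)\ge\frac{c\,t}{4\kappa^5\delta}\left(\frac{\Xi_n(\theta)}2-\frac{CN^2}{\kappa}\right)-O(M^{-D}).
\]
The lemma follows because $\Xi_m$ is nondecreasing and $\epsilon$ is arbitrary. $\square$

\subsection{Iteration along the chain}

We now prove, for every $x\in[x^*,1]$,
\begin{equation}
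\Xi_N\big(M^{-\alpha(x)}\big)\gtrsim M^{x-\alpha(x)} .
\label{lower}
\end{equation}

Suppose first that $x^*=0$. For $x=0$, this is Eq. \ref{monotone} with $n=r$. For $x>0$, apply Lemma 2 with $n=r$, $m=\lfloor xN\rfloor$ and $\theta=\delta=1$, and then Eq. \ref{monotone}.

Suppose now that $x^*>0$, and choose $0<x_0<x_p<x^*$. On $[x_0,x_p]$, $\ell(y)-y$ is bounded above by a negative constant. So a fine enough partition $x_0<x_1<\dots<x_p$ satisfies
\[
3\ell(x_{i+1})<2x_i+\ell(x_i),\qquad\text{and hence}\qquad\ell(x_{i+1})<x_i .
\]
With $n_i=\lfloor x_iN\rfloor$, these inequalities allow us to apply Lemma 2 from $n_i$ to $n_{i+1}$ with $\delta=t_{n_{i+1}}$. Eq. \ref{monotone} gives $\Xi_{n_0}(1)\gtrsim1$, so after $p$ steps $\Xi_{n_p}(2^{n_0-n_p})\gtrsim1$.

Apply Lemma 2 once more, from $n_p$ to $\lfloor xN\rfloor$ with $\delta=t_{n_p}$, and then Eq. \ref{monotone}. The result is
\[
\Xi_N\big(M^{x_0-x-\ell(x)+\ell(x_p)}\big)\gtrsim M^{-\ell(x)+\ell(x_p)} .
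\]
Letting $x_0\to0$ and $x_p\to x^*$, and using the two monotonicity properties of $\Xi_N$, gives Eq. \ref{lower}.

\section{Upper bound on the matrix elements}
\label{sec_upper}

\subsection{Eigenvectors under a weak perturbation}

Let $\|A\|_1$ be the largest sum of moduli over a row or a column of $A$. This norm is submultiplicative and is unchanged by $A\to A\otimes1$.

\medskip\noindent{\bf Lemma 3.} {\it Let ${\cal D}$ be a real diagonal $d\times d$ matrix with at most $K$ entries in any closed interval of length $1/d$. Let $V$ be Hermitian with $|V_{xy}|\le v$. Set $\Lambda=2Kvd(1+\ln d)$ and assume $4\sqrt{2K}\Lambda\le1$. Then the matrix of eigenvectors of ${\cal D}+V$ splits as $W=W'+W''$. The matrix $W'$ has at most $8K$ nonzero entries in each row and column, all of modulus at most $1$, and $\|W''\|_1\le8\sqrt{2K}\Lambda$.}
\medskip

\noindent{\it Proof.} Let $W'$ collect the components $\psi_b(y)$ with $|{\cal D}_y-E_b|\le1/d$. There are at most $2K$ of them for each $b$. Write $\sigma_b=\sum_y|\psi_b(y)|$. The eigenvalue equation bounds the other components by
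\begin{equation}
|\psi_b(y)|\le\frac{v\,\sigma_b}{|{\cal D}_y-E_b|}.
\label{tail}
\end{equation}
Summing over shells of width $1/d$, their total is at most $\Lambda\sigma_b$. Hence $\sigma_b\le2\sqrt{2K}$, and each column of $W''$ has sum at most $2\sqrt{2K}\Lambda\le1/2$.

The eigenvectors with $E_b$ in an interval of length $1/d$ therefore have weight at least $3/4$ on a common set of at most $3K$ sites. So there are at most $4K$ of them. This bounds the rows of $W'$, and summing Eq. \ref{tail} over $b$ bounds the rows of $W''$. $\square$

\subsection{Iteration along the chain}

Assume $x^*<1$, and fix $x^*<x_1<x<1$. Cut $[x_1,1]$ into finitely many blocks of length at most $\epsilon$, where $2\epsilon<\ell(x_1)-x_1$, with $x$ among the end points.

For a block going from $n=\lfloor yN\rfloor$ to $m$ spins, write $H_m={\cal D}+V$ with
\[
{\cal D}=H_n+\sum_{n<j\le m}h_j\sigma^z_j,\qquad V=\sum_{n<j\le m}\sqrt{t_j}\,\Phi_j .
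\]
Work in the basis formed by the eigenstates of $H_n$ and the configurations of the new spins. Lemma 1, with $t_j=0$ for $j>n$, gives $K\prec1$. The entries of $V$ are Gaussian, with variance at most $\sum_{j>n}t_j2^{-j}\le t_n2^{-n}$. So $vd\prec M^{\epsilon-(\ell(y)-y)/2}$, which is exponentially small. By Lemma 3, $O^{(m)}=W^\dagger(O^{(n)}\otimes1)W$, where $W'$ has $\prec1$ entries in each row and column and
\begin{equation}
\|W\|_1\prec1,\qquad\|W''\|_1\prec M^{\epsilon-(\ell(y)-y)/2}.
\label{Wbounds}
\end{equation}

At $n=\lfloor x_1N\rfloor$, the Cauchy-Schwarz inequality gives $\|O^{(n)}\|_1\le M^{x_1/2}$. At $n=\lfloor xN\rfloor$ we therefore have $\|O^{(n)}\|_1\prec M^{x_1/2}$, and each row has at most $M^x$ entries. Split $W=W'+W''$ in all the later blocks. Since $\ell(y)-y$ increases, $O^{(N)}=O'+O''$, where $O'$ has $\prec M^x$ nonzero entries in each row and
\[
\|O''\|_1\prec M^{x_1/2+\epsilon-(\ell(x)-x)/2}.
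\]
Consequently, for every $a$,
\[
{\cal N}_a(\alpha(x))\prec M^x+M^{\alpha(x)/2}\|O''\|_1\prec M^{x+\epsilon+(x_1-x^*)/2}.
\]
Letting $\epsilon\to0$ and then $x_1\to x^*$ gives $\max_a{\cal N}_a(\alpha)\prec M^{f(\alpha)}$ for $x^*<\alpha<\alpha_0$. For $\alpha\ge\alpha_0$ this bound is trivial, which also covers the case $x^*=1$.

\subsection{End of the proof}

The normalization gives ${\cal N}_a(\alpha)\le M^\alpha$ for $\alpha\le x^*$. Sorting the elements into narrow bins of $\alpha$ then gives $\max_aY_q(a)\prec M^{-\tau(q)}$ for $0<q\le1$. Both upper bounds pass to the averages, because ${\cal N}_a$ and $Y_q$ never exceed $M$.

For $q\le1$ one has $p^q\ge\theta^{q-1}\min(p,\theta)$. So Eq. \ref{lower} gives $\langle Y_q\rangle\gtrsim M^{x-q\alpha(x)}$ for every $x\in[x^*,1]$, which is the lower bound on the moments.

Finally, let $\alpha>x^*$ and $\alpha'=\min(\alpha-\epsilon,\alpha_0)$, with $\epsilon$ small. By the upper bound, the elements with $|O_{ab}|^2<M^{-\alpha}$ have an average total weight at most $M^{f(\alpha)-\alpha+o(1)}$. Hence
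\[
M^{f(\alpha')-\alpha'}\lesssim\Xi_N(M^{-\alpha'})\le M^{-\alpha'}\langle{\cal N}_a(\alpha)\rangle+M^{f(\alpha)-\alpha+o(1)} .
\]
The last term is negligible, because the slope of $f$ is at most $1/2$. So $\langle{\cal N}_a(\alpha)\rangle\gtrsim M^{f(\alpha')}$, and $\epsilon\to0$ completes the proof of the Theorem.

\section{Multifractal spectra across the transition}
\label{sec_phases}

We return to the chain with a distribution of localization lengths. The fraction $x^*$ is the largest solution of $X(x)=x$, which is the equation proposed in \cite{crowley}. When $x^*<1$, the spectrum has the parametric form
\begin{equation}
f=X(u),\qquad\alpha=u+X(u)-x^*,\qquad x^*\le u\le1/\zeta_- .
\label{parametric}
\end{equation}

\subsection{Delocalized phase}

For $\overline\zeta>1$ one has $x^*>0$, and $\tau(q)=(q-1)x^*$ for $1/2\le q\le1$. The dimension $D(q)=\tau(q)/(q-1)$ thus satisfies $D(1/2)=x^*>0$. This is the criterion of \cite{monthus} for a diverging number of resonances.

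The eigenstates themselves spread over the spin configurations. If $U$ is the matrix of eigenvectors of $H$ in the $\sigma^z$ basis, then $Y_{1/2}(a)\le\|U\|_1^2$, so $\E\|U\|_1^2\gtrsim M^{x^*/2}$.

For $\zeta_-\ge1$ one finds $x^*=\alpha_0=1$ and the monofractal exponents $\tau(q)=q-1$ for $0<q\le1$.

\subsection{Many-Body-Localized phase}

For $\overline\zeta<1$ one has $x^*=0$. Eq. \ref{Wbounds} with $x_1\to0$ gives $\|U\|_1\prec1$, so every eigenstate has a subexponential participation in the $\sigma^z$ basis. The spectrum starts as $f=q_c\alpha$, and
\begin{equation}
q_c=\frac{\overline\zeta}{1+\overline\zeta}<\frac12,\qquad\alpha_0=1+\frac1{\zeta_-}.
\label{qc}
\end{equation}
The moments are frozen, $\tau(q)=0$, for $q\ge q_c$. This extends to $q>1$ by H\"older's inequality, since $Y_1=1$ and $Y_{1/2}\prec1$.

\subsection{Critical point}

As in \cite{monthus}, the critical spectrum is defined as the limit from the localized side. We multiply all lengths by a common factor and let $\overline\zeta\to1^-$. The limit is Eq. \ref{parametric} with $x^*=0$ and $\overline\zeta=1$.

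\medskip\noindent{\bf Corollary.} {\it The critical spectrum equals $\alpha/2$ for $\alpha\le2/\zeta_+$ and is strictly smaller beyond. Its typical exponent is $\alpha_0=1+1/\zeta_-$. It is the Strong-Multifractality Spectrum if and only if all localization lengths are equal.

Conversely, let $f$ be any continuous, concave, strictly increasing function from $[0,\alpha_0]$ onto $[0,1]$ that equals $\alpha/2$ near the origin. Then $f$ is the critical spectrum for exactly one distribution of $\zeta$ with $\overline\zeta=1$.}
\medskip

\noindent{\it Proof.} When $\overline\zeta=1$, $X(u)=u$ for $u\le1/\zeta_+$ and $X(u)<u$ beyond. This gives the first part.

For the converse, Eq. \ref{parametric} forces $u=\alpha-f(\alpha)$ and $X(u)=f(\alpha)$. Extend $X$ by $1$ for $u\ge\alpha_0-1$. It is concave and equals $u$ near the origin. So $X(u)=\int\min(u,w)\,\nu(dw)$, where $\nu=-X''$ is a probability measure with compact support in $(0,\infty)$. Since $X(\infty)=1$, $w\,\nu(dw)$ is also a probability measure. Eq. \ref{Xu} holds if and only if this measure is the law of $1/\zeta$, and then $\overline\zeta=\int\nu(dw)=1$. $\square$
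\medskip

For instance, if $\zeta$ takes the values $1/2$ and $3/2$ with equal probabilities,
\begin{equation}
f^{criti}(\alpha)=\min\left(\frac\alpha2,\frac{\alpha+2}5\right),\qquad0\le\alpha\le\alpha_0=3 .
\label{example}
\end{equation}

The constraints used in \cite{monthus}, namely concavity, $f(0)=0$ and $f<\alpha/2$ in the localized phase, all hold here. What fails is the further assumption that $\alpha_0\to2$ at the transition. By Eq. \ref{qc}, the transition occurs when the slope at the origin reaches $1/2$. This slope is set by the mean localization length, while $\alpha_0$ is set by the shortest one.

\subsection{Delocalized non-ergodic phase}

For $\zeta_-<1<\overline\zeta$ one has $0<x^*<1$. At the transition, $x^*$ jumps from $0$ to $1/\zeta_+$, as predicted in \cite{crowley}.

The spectrum of Eq. \ref{parametric} starts from the point $\alpha=f=x^*$ with a slope smaller than $1/2$. It therefore lies strictly below the candidate $f=(\alpha+x^*)/2$, which \cite{monthus} adapted from the Rosenzweig-Porter model \cite{kravtsov}. Its typical exponent is
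\begin{equation}
\alpha_0=1+\frac1{\zeta_-}-x^* .
\end{equation}
In the example of Eq. \ref{example}, $\alpha_0$ jumps from $3$ to $7/3$. So $\alpha_0>2$ does not imply localization.

With a single localization length this phase is absent. The localized spectrum is then exactly $f=\alpha/\alpha_0$, and $\alpha_0$ jumps directly from $2$ to $1$.

\section{Nearest-neighbor chain at lowest order in the interaction}
\label{sec_nn}

The typical exponent can also be examined in a nearest-neighbor model. Consider
\begin{equation}
H=\sum_{x=1}^N(h_x\sigma^z_x+\Gamma\sigma^x_x)+J\sum_{x=1}^{N-1}\sigma^z_x\sigma^z_{x+1},\qquad O=\sigma_1^z ,
\end{equation}
where $\Gamma>0$ and the $h_x$ are i.i.d. with a bounded density on a compact subset of $(0,\infty)$. At $J=0$ the eigenstates are labelled by $a\in\{\pm1\}^N$. Site $x$ has a splitting $\varepsilon_x=2\sqrt{h_x^2+\Gamma^2}$ and a tilt angle $\varphi_x=\arctan(\Gamma/h_x)$.

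Let ${\cal L}_x$ be the commutator with the Hamiltonian of the first $x$ sites, and $\omega=E_a-E_b$. For any operator $A$ on these sites, the identity $\langle a|[H,A]|b\rangle=\omega A_{ab}$ reads
\[
\langle a|(\omega-{\cal L}_x)A|b\rangle=J\langle a|[\sigma^z_x,A]\sigma^z_{x+1}|b\rangle .
\]
So $O_{ab}=\langle a|B_N|b\rangle$ exactly, where
\begin{equation}
B_1=O,\qquad B_{x+1}=J\,[\sigma^z_x,(\omega-{\cal L}_x)^{-1}B_x]\,\sigma^z_{x+1}.
\end{equation}
If $a_N\ne b_N$, the inverses exist almost surely for small $J$, because $\omega$ contains $\pm\varepsilon_N$.

At $J=0$ the recursion factorizes over the sites, as in the forward approximation \cite{forward}. With $\nu_x=\sum_{y\ge x}\varepsilon_y(a_y-b_y)/2$, one finds $|O_{ab}|=|J|^{N-1}[A_{ab}+O(J)]$, where $A_{ab}=\sin\varphi_N\prod_{x<N}m_x$ and
\begin{equation}
m_x=\frac{\varepsilon_x\sin2\varphi_x}{|\nu_x\nu_{x+1}|}\quad(a_x\ne b_x),\qquad m_x=\frac{2\varepsilon_x\sin^2\varphi_x}{|\nu_{x+1}^2-\varepsilon_x^2|}\quad(a_x=b_x).
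\end{equation}

Draw $a$ and $b$ uniformly with $a_N\ne b_N$. Each $m_x$ has two denominators among $\nu_{x+1}$ and $\nu_{x+1}\pm\varepsilon_x$. Up to a bounded shift, each is a random walk of $L=N-x$ steps, with second moment at most $CL$. Given the number $p\ge1$ of nonzero steps, its density is at most $C/\sqrt p$ \cite{rogozin}, so its unconditional density is at most $C/\sqrt L$. Its log-modulus thus differs from $\frac12\ln L$ by $O(1)$ in mean. Summing over $x$ gives
\begin{equation}
\E\,\big|\ln A_{ab}+N\ln N\big|\le CN .
\end{equation}
At this order the typical matrix element is smaller than any power of $M$, so there is no finite $\alpha_0$. This statement takes $J\to0$ before $N\to\infty$. We have not controlled the higher orders at fixed $J$.

\section{Conclusion}
\label{sec_conclusion}

We have computed the multifractal spectrum of a local operator in a many-body chain with a localization transition, in the localized, non-ergodic and ergodic phases. The Strong-Multifractality Spectrum of \cite{monthus} is the critical spectrum when there is one localization length. In general it is only the upper envelope of a family of critical spectra, which are in one-to-one correspondence with the distributions of lengths. Their common feature is the slope $1/2$ at the origin. Within this class, the transition is therefore located by the freezing index $q_c=1/2$, and the criterion $\alpha_0=2$ can misplace it.

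The proof relies on the random-matrix form of the interactions, and it does not cover the threshold $\overline\zeta=1$ itself, nor $q>1$ in the delocalized phase. The critical spectrum of nearest-neighbor chains remains open. The lowest-order result of Section \ref{sec_nn} suggests that their typical exponent is not tied to $2$ either.

\end{document}
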